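\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algtext*{EndFor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\congest}{{\sc Congest}}
\newcommand{\nxt}{\operatorname{next}}

\begin{document}

\title{Simpler Deterministic All Pairs Shortest Paths in the \congest{} Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agarwal and Ramachandran showed that exact all pairs shortest paths (APSP), in directed or undirected graphs with arbitrary nonnegative edge weights, can be computed deterministically in $\tilde{O}(n^{4/3})$ rounds of the \congest{} model. We give a short proof of this theorem, with the bound $O(n^{4/3}\log^2 n)$. The only algorithms it assumes are Bellman-Ford and pipelining on a BFS tree.

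We keep the outline of their algorithm and replace its two difficult steps. To find a blocker set, we view the nodes as points of a three-dimensional space over a finite field and greedily choose $O(\log n)$ planes. To let the blocker nodes learn their distances from all sources, we broadcast the edges that lie in many of their shortest path trees, and send every other edge only to the blocker nodes that need it. This one local rule bounds both the congestion and the length of the routes.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the distributed all pairs shortest paths (APSP) problem, the communication network is itself the weighted input graph $G=(V,E)$, with $|V|=n$, and each node must learn its exact distance from every other node. We consider deterministic algorithms for this problem in the \congest{} model (Section~\ref{sec:congest}).

\medskip\noindent
{\bf Overview of our contributions.}
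Table~\ref{table} lists the main earlier bounds. Randomized algorithms come within polylogarithmic factors of the $\Omega(n)$ lower bound of~\cite{CKP17}. The best deterministic bound we know of is $\tilde{O}(n^{4/3})$, due to Agarwal and Ramachandran~\cite{AR20} (see also~\cite{Aga23}), and theirs is the only earlier proof of it that we are aware of. We give a simpler one.

\begin{table}[h]
\centering\small
\caption{Bounds for exact weighted APSP in directed and undirected graphs.}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Reference & Weights & Type & Rounds\\
\hline
Huang et al.~\cite{HNS17} & Integer & Randomized & $\tilde{O}(n^{5/4})$\\
Bernstein and Nanongkai~\cite{BN19} & Arbitrary & Randomized & $\tilde{O}(n)$\\
\hline
Agarwal et al.~\cite{ARKP18} & Arbitrary & Deterministic & $\tilde{O}(n^{3/2})$\\
Agarwal and Ramachandran~\cite{AR20} & Arbitrary & Deterministic & $\tilde{O}(n^{4/3})$\\
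This paper & Arbitrary & Deterministic & $O(n^{4/3}\log^2 n)$\\
\hline
\end{tabular}
\end{table}

Our outline (Algorithm~\ref{algAPSP}) is that of~\cite{HNS17,AR20}, which builds on Ullman and Yannakakis~\cite{UY91}. With $h\approx n^{1/3}$, one finds a \emph{blocker set} $Q$ of $q=\tilde{O}(n/h)$ nodes that hits the shortest paths with $h$ edges. Every node computes its distances to $Q$, the nodes of $Q$ learn these distances, and $h$ rounds of Bellman-Ford per source finish the computation. Two of these steps account for nearly all of the work in~\cite{AR20}, and we replace both.

\subparagraph*{(1) Computing a blocker set (Step~\ref{step:blocker}).}
Adding one node at a time, as in~\cite{King99,ARKP18}, takes too many iterations. For this reason~\cite{AR20} adapts the parallel set cover algorithm of Berger, Rompel and Shor~\cite{BRS94}, with its nested stages, phases and selection steps, analyzes it under pairwise independence, and then derandomizes it. We use the ordinary greedy algorithm, but let it choose from a fixed list of $O(n)$ sets of at most $h^2$ nodes, namely planes in $\mathbb{F}_h^3$. By inclusion-exclusion, some plane always hits more than half of the remaining paths.

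\subparagraph*{(2) Bringing the distances to the blocker nodes (Step~\ref{step:reverse}).}
Here each node $x$ knows its distance to each $c\in Q$, and $c$ has to learn it. This is the \emph{reversed $q$-sink shortest paths} problem of~\cite{HNS17}. The natural approach is to send each value along the shortest path from $x$ to $c$, but these paths may be long and may crowd through a single node. In~\cite{AR20}, long paths are handled by a second blocker set. Crowding is handled by repeatedly finding a \emph{bottleneck node}, as in~\cite{HNS17}, pruning all the trees at it, and updating the loads. Every node of either kind then needs shortest path computations of its own.

We remove both obstacles with a test that $x$ performs locally. Call an edge out of $x$ \emph{heavy} if $x$ uses it to reach at least $h$ blocker nodes, and \emph{light} otherwise. Each node has at most $q/h$ heavy edges, so all heavy edges can be broadcast. Messages are routed only on paths that begin with a light edge. Such a path is short, since it contains fewer than $h$ blocker nodes after $x$. Moreover, all paths from $x$ through a given node $v$ begin with the same edge, so $v$ relays fewer than $h$ messages for $x$. To our knowledge this observation is new.

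\begin{theorem}\label{thm:main}
In the \congest{} model, exact APSP in directed or undirected $n$-node graphs with arbitrary nonnegative edge weights can be solved deterministically in $O(n^{4/3}\log^2 n)$ rounds.
\end{theorem}

\begin{algorithm}[t]
\caption{Overall APSP Algorithm}\label{algAPSP}
\begin{algorithmic}[1]
\Statex Let $h$ be the smallest prime that is at least $n^{1/3}$.
\State For each $t\in V$ in turn, run $h$ rounds of Bellman-Ford towards $t$, so that every node $x$ learns the $h$-hop distance $\delta_h(x,t)$.\label{step:bf}
\State Compute a blocker set $Q$ of size $q=O(n^{2/3}\log n)$ (Section~\ref{sec:blocker}).\label{step:blocker}
\State Broadcast $\delta_h(c,c')$ for all $c,c'\in Q$. Every node $x$ computes its distances $\delta(x,c)$, $c\in Q$, and sends them to its neighbors.\label{step:skeleton}
\State Let every $c\in Q$ learn $\delta(x,c)$ for all $x\in V$ (Section~\ref{sec:reverse}).\label{step:reverse}
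\State For each $x\in V$ in turn, run $h$ rounds of Bellman-Ford from $x$, with initial value $0$ at $x$, $\delta(x,c)$ at each $c\in Q$, and $\infty$ elsewhere.\label{step:extend}
\end{algorithmic}
\end{algorithm}

\noindent
{\bf Ideas taken from earlier work.}
Our planes are the level sets of linear hash functions~\cite{CW79}, and searching a small pairwise independent sample space is a classical technique~\cite{Luby86}. It is applied to hitting sets in~\cite{BRS94,AR20}, and related distributed derandomizations appear in~\cite{PY18,GGHIR23}. From~\cite{AR20} we take the idea of scoring all $O(n)$ candidates with one pipelined sum, after collecting each path at an endpoint as in~\cite{ARKP18}. We also take from~\cite{AR20} the round-robin forwarding in \emph{frames}, its progress measure, and the observation that later frames can be shorter. We shorten the frames at every step, which removes the need for the stages used there. Our canonical paths are a standard form of tie-breaking, and stand in for the consistent tree collections of~\cite{AR19}. Everything we need from these papers is proved below.

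\subparagraph*{Roadmap.}
Section~\ref{sec:overall} derives Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:blocker} and~\ref{sec:reverse}.

\subsection{Congest Model}\label{sec:congest}

We use the same model as~\cite{AR20}. The $n\ge 2$ nodes have distinct $O(\log n)$-bit IDs and initially know only their incident edges. Each edge is a two-way link, whatever its direction in $G$, and the links form a connected network. In each synchronous round a link carries one message in each direction. A message holds a constant number of $O(\log n)$-bit integers, edge weights and distance values. Local computation is free. At the end, each node $t$ must know, for every $x$, the distance from $x$ to $t$ and the last edge of a shortest path from $x$ to $t$, if there is one.

We use two textbook primitives. Both elect a leader, build a BFS tree, and pipeline values up the tree and back down.

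\begin{lemma}[see~\cite{Peleg00}]\label{lem:prim}
Each of the following can be done deterministically in $O(n+K)$ rounds.
\begin{enumerate}
\item[(a)] Broadcast: given $K$ messages placed arbitrarily at the nodes, deliver all of them to all nodes.
\item[(b)] Summation: given at each node a vector of $K$ integers of $O(\log n)$ bits each, let all nodes learn the sum of these vectors.
\end{enumerate}
\end{lemma}

We begin by broadcasting the IDs, so that $V$ and $n$ are known to all nodes. Every later step has a round bound that depends only on $n$ and $q$, so the nodes agree on when each step starts.

\section{Overall APSP Algorithm}\label{sec:overall}

We treat an undirected edge as two directed edges, and we ignore loops and all but the lightest of any parallel edges. We replace each weight $w(e)$ by the pair $(w(e),1)$, adding pairs coordinatewise and comparing them lexicographically. The first coordinate of a distance is then the original distance, and a shortest path for the new weights is shortest for the old ones. So we may assume that all weights are positive.

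Let $\delta(x,t)$ be the distance from $x$ to $t$, and let $\delta_h(x,t)$ be the least weight of a path from $x$ to $t$ with at most $h$ edges. Each is $\infty$ if there is no such path. By Bertrand's postulate, the prime $h$ in Algorithm~\ref{algAPSP} satisfies $n\le h^3\le 8n$.

\begin{definition}[\bf Canonical Paths]\label{def:canonical}
Let $x\neq t$ and $\delta(x,t)<\infty$. An out-neighbor $y$ of $x$ is \emph{tight} for $(x,t)$ if $w(x,y)+\delta(y,t)=\delta(x,t)$. Let $\nxt(x,t)$ be the tight neighbor with the smallest ID. As weights are positive, the edges $(x,\nxt(x,t))$ form a shortest path tree $T_t$ directed towards $t$. The \emph{canonical path} $\pi(x,t)$ is the path from $x$ to $t$ in $T_t$.
\end{definition}

\begin{lemma}\label{lem:consistent}
If $v\neq x$ lies on $\pi(x,t)$, then $\nxt(x,v)=\nxt(x,t)$. Consequently, every subpath of a canonical path is canonical.
\end{lemma}

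\begin{proof}
The part of $\pi(x,t)$ from $x$ to $v$ is a shortest path, so $\nxt(x,t)$ is tight for $(x,v)$. Any $y$ that is tight for $(x,v)$ is also tight for $(x,t)$, because
\[
w(x,y)+\delta(y,t)\le w(x,y)+\delta(y,v)+\delta(v,t)=\delta(x,v)+\delta(v,t)=\delta(x,t).
\]
Hence $\nxt(x,t)$ has the smallest ID among the tight neighbors for $(x,v)$. Suffixes of canonical paths are canonical by definition. For the prefix ending at $v$, apply the first statement at each node before $v$.
\end{proof}

\begin{definition}[\bf Blocker Set, after~\cite{King99,ARKP18}]\label{def:blocker}
A set $Q\subseteq V$ is a \emph{blocker set} if every canonical path with exactly $h$ edges contains a node of $Q$ other than its first node.
\end{definition}

By Lemma~\ref{lem:consistent}, on any canonical path, any $h$ consecutive nodes after the first node include a node of $Q$. In particular:
\begin{enumerate}
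\item[(B1)] Cutting a canonical path at its nodes in $Q$ leaves pieces with at most $h$ edges each.
\item[(B2)] A canonical path with at least $h^2$ edges contains at least $h$ nodes of $Q$ other than its first node.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~\ref{step:bf} takes $nh$ rounds. By Lemma~\ref{lem:blocker}, Step~\ref{step:blocker} takes $O(nh)$ rounds and gives all nodes a blocker set of size $q=O(h^2\log n)$.

Step~\ref{step:skeleton} takes $O(n+q^2)$ rounds by Lemma~\ref{lem:prim}(a). After the broadcast, $x$ knows the graph on $Q\cup\{x\}$ that has an edge of weight $\delta_h(u,c)$ from each $u\in Q\cup\{x\}$ to each $c\in Q$. Its finite edges represent paths of $G$, so its distances are no smaller than those of $G$. By (B1), its distance from $x$ to $c\in Q$ is exactly $\delta(x,c)$. Once it has heard from its neighbors, $x$ also knows $\nxt(x,c)$ wherever this is defined.

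By Lemma~\ref{lem:reverse}, Step~\ref{step:reverse} then takes $O(n^{4/3}\log n)$ rounds.

Step~\ref{step:extend} takes $nh$ rounds. The run for source $x$ leaves at node $t$ the value
\[
\min_{u\in Q\cup\{x\}}\bigl(\delta(x,u)+\delta_h(u,t)\bigr).
\]
This is at least $\delta(x,t)$. If $t\ne x$ is reachable from $x$, then by (B1) equality is attained at the node $u$ where the last piece of $\pi(x,t)$ begins. Finally, in $n$ more rounds every node sends its $n$ distances to its neighbors, and $t$ picks as its last edge from $x$ any $(u,t)$ with $\delta(x,u)+w(u,t)=\delta(x,t)$.

The total is $O(nh+q^2+n^{4/3}\log n)=O(n^{4/3}\log^2 n)$ rounds.
\end{proof}

\section{Computing a Blocker Set}\label{sec:blocker}

We first let the nodes learn the sets that have to be hit. Some superfluous sets may be stored as well, which does no harm.

\begin{lemma}\label{lem:collect}
After Step~\ref{step:bf}, in $O(nh)$ rounds each node can store at most $n$ sets of exactly $h$ nodes, so that any $Q$ that meets all stored sets is a blocker set.
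\end{lemma}

\begin{proof}
We spend $h$ rounds on each $t\in V$. First every node $y$ sends $\delta_h(y,t)$ to its neighbors. Node $x$ lets $f(x)$ be the out-neighbor $y$ that minimizes $w(x,y)+\delta_h(y,t)$, with ties going to the smallest ID, and sets $f(x)=x$ if it has no out-neighbor. Then, for $i=1,\dots,h-1$, every node $y$ sends the iterate $f^i(y)$ to its neighbors, and $x$ learns $f^{i+1}(x)=f^i(f(x))$. Node $x$ stores $\{f(x),\dots,f^h(x)\}$ if these $h$ nodes are distinct.

Suppose that $\pi(x,t)$ has between $1$ and $h$ edges. The quantity $w(x,y)+\delta_h(y,t)$ is always at least $\delta(x,t)$, equality is possible only for tight $y$, and equality holds for $y=\nxt(x,t)$. So $f(x)=\nxt(x,t)$. It follows that if $\pi(x,t)$ has exactly $h$ edges, then $x$ stores the set of nodes that come after $x$ on it.
\end{proof}

Since $n\le h^3$, we can identify the nodes, in order of ID, with distinct points of $\mathbb{F}_h^3$. By a \emph{plane} we mean one of the $h^3$ sets
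\[
\{(u_1,u_2,u_3)\in\mathbb{F}_h^3 : u_3=\alpha u_1+\beta u_2+\gamma\},\qquad \alpha,\beta,\gamma\in\mathbb{F}_h .
\]
Each plane has $h^2$ points, and every node can list all the planes without communication.

\begin{lemma}\label{lem:planes}
Every set of $h$ points meets more than half of the planes.
\end{lemma}

\begin{proof}
A point lies on $h^2$ planes, one for each pair $(\alpha,\beta)$. If one of these also contains a second point, the difference $d\neq 0$ of the two points satisfies $d_3=\alpha d_1+\beta d_2$. This equation has no solution $(\alpha,\beta)$ if $d_1=d_2=0$, and $h$ solutions otherwise. So two points share at most $h$ planes. By inclusion-exclusion, $h$ points meet at least $h\cdot h^2-\binom{h}{2}\cdot h>h^3/2$ planes.
\end{proof}

\begin{algorithm}[h]
\caption{Blocker Set Algorithm}\label{algBlocker}
\begin{algorithmic}[1]
\State Store the sets of Lemma~\ref{lem:collect}, and let $Q\gets\emptyset$.
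\For{$\lceil 2\log_2 n\rceil$ iterations}
\State Each node counts, for every plane, how many of its stored sets meet that plane.
\State Sum these vectors of $h^3$ counts over all nodes, using Lemma~\ref{lem:prim}(b).
\State Add to $Q$ the nodes of the first plane with the largest sum. Discard the sets it meets.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:blocker}
Algorithm~\ref{algBlocker} computes a blocker set of size $O(h^2\log n)$, known to all nodes, in $O(nh)$ rounds.
\end{lemma}

\begin{proof}
All nodes see the same sums and so choose the same plane. As long as stored sets remain, Lemma~\ref{lem:planes} and averaging show that this plane meets more than half of them. There are at most $n^2$ sets at the start, so none remains at the end. Each iteration adds at most $h^2$ nodes to $Q$ and takes $O(n+h^3)=O(n)$ rounds. The total is $O(nh+n\log n)=O(nh)$ rounds.
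\end{proof}

\section{An Algorithm for Step~\ref{step:reverse} of Algorithm~\ref{algAPSP}}\label{sec:reverse}

After Step~\ref{step:skeleton}, each node knows its own outgoing edge in each tree $T_c$, $c\in Q$, that contains it. We let every $c\in Q$ learn all the edges of $T_c$. For an edge $(x,y)$, define
\[
Q(x,y)=\{c\in Q : \nxt(x,c)=y\},
\]
which is the set of $c\in Q$ whose tree contains $(x,y)$. The edge is \emph{heavy} if $|Q(x,y)|\ge h$, and \emph{light} otherwise. Node $x$ knows the set $Q(x,y)$ for each of its outgoing edges.

\begin{algorithm}[h]
\caption{Compute $\delta(x,c)$ at $c$, for all $x\in V$ and $c\in Q$}\label{algReverse}
\begin{algorithmic}[1]
\State Broadcast every heavy edge together with its weight.\label{rev:heavy}
\State For each light edge $(x,y)$ and each $c\in Q(x,y)$, node $x$ creates the message $\langle x,y,w(x,y)\rangle$, addressed to $c$.\label{rev:create}
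\For{frame $k=1,\dots,h^2+nh$}\label{rev:frames}
\State The frame lasts $q$ rounds if $k\le h^2$, and $\lfloor nh/(k-h^2)\rfloor$ rounds otherwise.
\State At each node $v$, using one round per message: for every $c\neq v$ for which $v$ holds a message at the start of the frame, forward one such message to $\nxt(v,c)$.\label{rev:forward}
\EndFor
\State Each $c\in Q$ computes all distances to $c$ in the graph formed by the edges it has received.\label{rev:local}
\end{algorithmic}
\end{algorithm}

A message created at $x$ and addressed to $c$ follows the path $\pi(x,c)$, which we call its \emph{route}. The next lemma is the main point of the paper.

\begin{lemma}\label{lem:light}
\begin{enumerate}
\item[(a)] There are at most $nq/h$ heavy edges.
\item[(b)] Every route has fewer than $h^2$ edges.
\item[(c)] Every node lies on the routes of at most $nh$ messages.
\end{enumerate}
\end{lemma}

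\begin{proof}
(a) For fixed $x$ the sets $Q(x,y)$ are disjoint, so at most $q/h$ of them have size at least $h$.

(b) A route begins with a light edge $(x,y)$. By Lemma~\ref{lem:consistent}, every node of $Q$ on the route, other than $x$, belongs to $Q(x,y)$. There are fewer than $h$ such nodes, so (B2) gives the bound.

(c) Fix $v$, and let $x\ne v$. By Lemma~\ref{lem:consistent}, all routes from $x$ that contain $v$ begin with the same edge $(x,\nxt(x,v))$. If there is such a route, this edge is light, so at most $h-1$ messages were created for it. Node $v$ itself creates at most $q\le n$ messages. The total is at most $n(h-1)+n=nh$.
\end{proof}

\begin{lemma}\label{lem:frames}
Every frame is long enough for Step~\ref{rev:forward} of Algorithm~\ref{algReverse}, and every message is delivered by the end of the last frame.
\end{lemma}

\begin{proof}
Let $D=h^2$. We analyze the process in which every frame lasts as long as necessary, and show that it never exceeds the stated lengths.

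For $c\in Q$ and $v\neq c$, let $m_c(v)$ be the number of messages addressed to $c$ whose routes contain $v$. These are the messages for $c$ created in the subtree of $v$ in $T_c$. We claim:
\begin{quote}
If $v$ has depth $j$ in $T_c$, with $1\le j\le D$, and if $0\le i\le m_c(v)$, then $v$ has sent at least $i$ messages for $c$ by the end of frame $D-j+i$.
\end{quote}
We use induction on $D-j+i$. The case $i=0$ is trivial. If $i\ge 1$, then $v$ lies on a route to $c$, so $j<D$ by Lemma~\ref{lem:light}(b). Consider the end of frame $D-j+i-1$. By induction, $v$ has sent at least $i-1$ messages for $c$, and each child $u$ of $v$ has sent at least $\min\{i,m_c(u)\}$. Thus either one child has given $v$ at least $i$ messages, or $v$ has by now created or received all $m_c(v)\ge i$ of its messages. If $v$ has sent only $i-1$, it therefore holds another, and sends it in the next frame. This proves the claim.

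So $v$ sends all of its messages for $c$ before frame $D+m_c(v)$. Since $\sum_c m_c(v)\le nh$ by Lemma~\ref{lem:light}(c), all messages are delivered by frame $D+nh$. Furthermore, $v$ can send a message for $c$ in frame $D+i$ only if $m_c(v)>i$, and this holds for at most $nh/i$ nodes $c$. Hence $\lfloor nh/i\rfloor$ rounds suffice for frame $D+i$, for each $i\ge1$. For each of the first $D$ frames, $q$ rounds suffice because there are only $q$ destinations.
\end{proof}

\begin{lemma}\label{lem:reverse}
Algorithm~\ref{algReverse} takes $O(n^{4/3}\log n)$ rounds, and at its end every $c\in Q$ knows $\delta(x,c)$ for all $x\in V$.
\end{lemma}

\begin{proof}
An edge of $T_c$ is either heavy, and so is broadcast, or light, and so is delivered to $c$ by Lemma~\ref{lem:frames}. The edges that $c$ receives therefore form a subgraph of $G$ containing $T_c$. Distances to $c$ in this subgraph are the same as in $G$.

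The broadcast takes $O(n+nq/h)$ rounds by Lemmas~\ref{lem:prim}(a) and~\ref{lem:light}(a). The frames take at most
\[
qh^2+\sum_{i=1}^{nh}\frac{nh}{i}=O(qh^2+nh\log n)
\]
rounds. As $h=\Theta(n^{1/3})$ and $q=O(h^2\log n)$, both bounds are $O(n^{4/3}\log n)$.
\end{proof}

\section{Conclusion}

The deterministic $\tilde{O}(n^{4/3})$ bound of~\cite{AR20} follows from a greedy choice of planes and a division of the edges into heavy and light. We do not improve the exponent. As far as we know, it remains open whether a deterministic algorithm can match the randomized $\tilde{O}(n)$ bound of~\cite{BN19}.

\begin{thebibliography}{99}
\small

\bibitem{Aga23}
U.~Agarwal. Distributed deterministic exact minimum weight cycle and multi source shortest paths in near linear rounds in CONGEST model. arXiv:2310.00782, 2023.

\bibitem{AR19}
U.~Agarwal and V.~Ramachandran. Distributed weighted all pairs shortest paths through pipelining. In \emph{Proc.\ IPDPS}, 2019.

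\bibitem{AR20}
U.~Agarwal and V.~Ramachandran. Faster deterministic all pairs shortest paths in Congest model. In \emph{Proc.\ SPAA}, 2020. arXiv:2005.09588.

\bibitem{ARKP18}
U.~Agarwal, V.~Ramachandran, V.~King, and M.~Pontecorvi. A deterministic distributed algorithm for exact weighted all-pairs shortest paths in $\tilde{O}(n^{3/2})$ rounds. In \emph{Proc.\ PODC}, 2018. arXiv:1804.05441.

\bibitem{BRS94}
B.~Berger, J.~Rompel, and P.~W. Shor. Efficient NC algorithms for set cover with applications to learning and geometry. \emph{J.\ Comput.\ Syst.\ Sci.}, 49(3), 1994.

\bibitem{BN19}
A.~Bernstein and D.~Nanongkai. Distributed exact weighted all-pairs shortest paths in near-linear time. In \emph{Proc.\ STOC}, 2019. arXiv:1811.03337.

\bibitem{CW79}
J.~L. Carter and M.~N. Wegman. Universal classes of hash functions. \emph{J.\ Comput.\ Syst.\ Sci.}, 18(2), 1979.

\bibitem{CKP17}
K.~Censor-Hillel, S.~Khoury, and A.~Paz. Quadratic and near-quadratic lower bounds for the CONGEST model. In \emph{Proc.\ DISC}, 2017.

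\bibitem{GGHIR23}
M.~Ghaffari, C.~Grunau, B.~Haeupler, S.~Ilchi, and V.~Rozho\v{n}. Improved distributed network decomposition, hitting sets, and spanners, via derandomization. In \emph{Proc.\ SODA}, 2023. arXiv:2209.11669.

\bibitem{HNS17}
C.-C. Huang, D.~Nanongkai, and T.~Saranurak. Distributed exact weighted all-pairs shortest paths in $\tilde{O}(n^{5/4})$ rounds. In \emph{Proc.\ FOCS}, 2017. arXiv:1708.03903.

\bibitem{King99}
V.~King. Fully dynamic algorithms for maintaining all-pairs shortest paths and transitive closure in digraphs. In \emph{Proc.\ FOCS}, 1999.

\bibitem{Luby86}
M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J.\ Comput.}, 15(4), 1986.

\bibitem{PY18}
M.~Parter and E.~Yogev. Congested clique algorithms for graph spanners. In \emph{Proc.\ DISC}, 2018. arXiv:1805.05404.

\bibitem{Peleg00}
D.~Peleg. \emph{Distributed Computing: A Locality-Sensitive Approach}. SIAM, 2000.

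\bibitem{UY91}
J.~D. Ullman and M.~Yannakakis. High-probability parallel transitive-closure algorithms. \emph{SIAM J.\ Comput.}, 20(1), 1991.

\end{thebibliography}

\end{document}
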